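\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\head}{\stepcounter{section}\section*{Section \thesection}}

\begin{document}

\title{A Morawetz Multiplier for Local Decay with Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave equation with Hamiltonian $H=-\partial_x^2+\ell^2V(x)$, where $V$ has one nondegenerate hump, satisfies local decay with a loss of only $\ln\ell$. For the Schwarzschild potential this is the high angular momentum theorem of Soffer's \emph{Monotonic Local Decay Estimates}. We prove it by integration by parts and Plancherel's theorem. An explicit first order multiplier gives a pointwise nonnegative integrand, and with it an estimate {\bf without loss} on each dyadic shell around the top of the hump. The logarithm is the number of shells. No phase space analysis, WKB approximation or analyticity is used.
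\end{abstract}

\maketitle

\head
\subsection*{1. Introduction}

Local decay for a wave equation is most easily proved by pairing the equation with a first order expression
\begin{equation}\label{mult}
2f(x)\,\partial_xu+h(x)\,u
\end{equation}
and integrating by parts. In estimates of Morawetz type \cite{Mor}, $f$ is bounded and increasing, and $h=f'$. For a barrier $\ell^2V$ the leading weight so obtained is $-\ell^2fV'$, and it vanishes at the top of the barrier. The decay estimate at the top is therefore usually obtained by finer, microlocal or asymptotic, methods.

This note shows that \eqref{mult} suffices, once $f$ is allowed to decrease. The model for our choice is
\begin{equation}
f=\frac{x}{a^2+x^2},\qquad h=\frac1{a^2+x^2}.
\end{equation}
It is suggested by the classical motion $\ddot x=x$. On an orbit of energy $\epsilon=\dot x^2-x^2\le a^2$,
\begin{equation}
\frac{d}{dt}\,\frac{x\dot x}{a^2+x^2}
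=\frac{a^2\dot x^2+(a^2-\epsilon)x^2}{(a^2+x^2)^2}\ge0 .
\end{equation}
So the {\bf propagation observable} $f(x)\dot x$ is monotonic in time, although $f$ is not monotonic in space. The function $f$ is as large as $1/2a$ near the top. But the wave eventually leaves that region, and only the size of $f$ away from the top, which is $O(1)$, enters the final estimate.

\head
\subsection*{2a. Notation and assumptions}

We consider
\begin{equation}\label{wave}
\partial_t^2u+Hu=0,\qquad H=-\partial_x^2+\ell^2V(x),\qquad x\in\R,
\end{equation}
with real $\ell\ge2$ and data $(u(0),\dot u(0))\in H^1\times L^2$. The norm of $L^2(\R)$ is written $\|\cdot\|$, and the conserved energy is
\[
E(u)=\|\dot u\|^2+\|\partial_xu\|^2+\ell^2\|V^{1/2}u\|^2 .
\]

\medskip
\noindent{\bf Assumption R.} $V$ is smooth, $V\ge0$, $xV'(x)<0$ for $x\ne0$, and $V''(0)<0$.
\medskip

This is assumed throughout. We fix any $r_0>0$ and put
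\[
I=[-r_0,r_0],\qquad J=[-2r_0,2r_0],\qquad P(x)=V(0)-V(x).
\]
The positive constants $c,C$ depend only on $V$ and $r_0$.

At time frequency $\tau$, the equation \eqref{wave} with a source becomes
\begin{equation}\label{ode}
v''+Qv=g,\qquad Q=\tau^2-\ell^2V=\ell^2(\epsilon+P),
\end{equation}
where $\epsilon=\tau^2/\ell^2-V(0)$. In all statements about \eqref{ode}, $\epsilon$ is an arbitrary real number, $v\in H^2(\R)$ is an arbitrary real function, and $g$ is defined by \eqref{ode}.

\subsection*{2b. The decay estimate}

\begin{mainthm}
Under Assumption R, for all $\ell\ge2$ and all solutions of \eqref{wave},
\begin{equation}\label{main}
\int_\R\int_{|x|\le r_0}\ell^2|u|^2\,dx\,dt\le C\ln\ell\;E(u).
\end{equation}
\end{mainthm}

See Section 6. This contains \cite[Theorem 8.5]{Sof}, which is \eqref{main} for the Schwarzschild potential and large $\ell$. (The smoothed cutoff used there is covered, since $r_0$ is arbitrary.) In \cite{Sof} the potential is required to be analytic repulsive. That property is derived in \cite[Theorem 7.10]{Sof} for repulsive potentials with one nondegenerate hump and a decaying analytic continuation. Assumption R keeps the conditions on the shape of $V$, and drops those on its continuation.

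Earlier, Blue and Soffer \cite{BS} obtained a loss $\ell^\delta$, for any $\delta>0$, from rescaled Morawetz multipliers followed by a phase space analysis. The proof in \cite{Sof} uses functions of the dilation generator and phase space localization lemmas. The closest work to ours is that of Marzuola, Metcalfe, Tataru and Tohaneanu \cite{MMTT}, who proved a logarithmic loss in a finer, microlocal form; see also \cite{BCMP}. They localize near the top by a first Morawetz estimate, and then study \eqref{ode} by WKB methods, treating separately the oscillatory region, the forbidden region and the turning points. Related semiclassical bounds were proved microlocally in \cite{CP,BZ,Chr}. The proof below needs no preliminary decay estimate, and the turning points play no role in it.

Several ingredients are borrowed. Multipliers depending on the time frequency are used in \cite{DR,ABN}. In \cite{ABN} they are also rescaled, and the favorable sign of the $h''$ term at the top is exploited. The function $\phi$ of Section 3 is, up to a constant factor, the Morawetz multiplier of \cite{HMV}. Lemma \ref{time} is a version of Kato's smoothness argument \cite{Ka}. Counting dyadic shells to get a logarithm is familiar at spatial infinity \cite{KSS}. What appears to be new is the choice \eqref{fh} and its positivity, Proposition \ref{pos}. No result of these papers is used in the proof.

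\head
\subsection*{3. The propagation observable}

We start from the usual multiplier identity.

\begin{lemma}\label{ident}
Let $f,h$ be smooth and real, with $f'$ and $h$ compactly supported. Then
\begin{equation}\label{id}
\int\big(B_1v'^2+B_0v^2\big)\,dx=-\int g\,(2fv'+hv)\,dx,
\end{equation}
where
\[
B_1=f'+h,\qquad B_0=fQ'+(f'-h)Q-\tfrac12h''.
\]
\end{lemma}

\begin{proof}
By \eqref{ode},
\[
\big[f(v'^2+Qv^2)+hvv'-\tfrac12h'v^2\big]'=B_1v'^2+B_0v^2+g\,(2fv'+hv).
\]
The bracket vanishes at $\pm\infty$, since $v\in H^2$ and $f,Q$ are bounded.
\end{proof}

Next we choose a coordinate adapted to the hump. By Assumption R, the function $P/x^2$ is smooth and positive. Hence $\phi=x\sqrt{P/x^2}$ is smooth, $\phi^2=P$ and $\phi'>0$. Let $\chi$ be a smooth cutoff, equal to $1$ on $I$, supported in $J$ and nonincreasing in $|x|$. Put
\[
y(x)=\int_0^x\chi\,\phi' .
\]
The functions $y,\phi,P'$ have the sign of $x$, and $\chi|\phi|\le|y|\le|\phi|$. Since $2Py'=\chi\phi P'$, it follows that
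\begin{equation}\label{y1}
y^2\le P,\qquad 0\le 2Py'\le yP'\qquad\text{on }\R.
\end{equation}
Also, $y'$ is nonnegative and supported in $J$, and
\begin{equation}\label{y2}
|y|\le C|x|\ \text{ on }\R,\qquad yP'\ge cx^2\ \text{ on }J,\qquad
y'\ge c\ \text{ on }I,\qquad |y|\ge c\ \text{ off }I.
\end{equation}

Given a length scale $s>0$ and the energy $\epsilon$, let
\[
(a,\theta)=\begin{cases}(s,\,0)&\text{if }2\epsilon\le s^2,\\
(\sqrt{2\epsilon},\,1)&\text{if }2\epsilon>s^2.\end{cases}
\]
In both cases $a\ge s$ and $2\epsilon\le a^2$. The multiplier is
\begin{equation}\label{fh}
f=\frac yD,\qquad h=y'\Big(\frac1D-\frac{\theta a^2}{D^2}\Big),\qquad D=a^2+y^2 .
\end{equation}
Since $f'=(a^2-y^2)y'/D^2$, we have
\begin{equation}\label{B1}
B_1=\frac{(2-\theta)a^2y'}{D^2}\ge0,\qquad
f'-h=\frac{(\theta a^2-2y^2)y'}{D^2}.
\end{equation}

\begin{proposition}[Pointwise positivity]\label{pos}
There is $K\ge2$, depending only on $V$ and $r_0$, such that for all $\epsilon\in\R$ and
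\begin{equation}\label{range}
K\ell^{-1/2}\le s\le K^{-1}
\end{equation}
we have $B_0\ge0$ on $\R$, $D^2B_0\ge c$ on $J$, and $B_0\ge c\,w_s$ on $I$. Here
\[
w_s(x)=\frac{1+\ell^2s^2x^2}{(s^2+x^2)^2}.
\]
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $K$. By \eqref{B1},
\[
\ell^{-2}D^2\big(B_0+\tfrac12h''\big)
=\big(a^2yP'-2\epsilon y^2y'\big)+y^2\big(yP'-2Py'\big)+\theta a^2y'(\epsilon+P).
\]
By \eqref{y1}, the middle term is nonnegative, and $2\epsilon y^2y'\le a^2Py'\le\frac12a^2yP'$. The last term is at least $\frac12\theta a^4y'$. Therefore
\begin{equation}\label{key}
D^2B_0\ge\tfrac12\ell^2a^2\big(yP'+\theta a^2y'\big)-\tfrac12D^2h''.
\end{equation}
Off $J$ we have $h=0$, so $B_0\ge0$ there.

Now let $x\in J$, and write $h=y'k(y)$. Since $k$ is homogeneous of degree $-2$ in $(a,y)$,
\begin{equation}\label{h2}
h''=y'^3k''+3y'y''k'+y'''k,\qquad |k^{(n)}|\le CD^{-1-n/2}\quad(n=0,1,2).
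\end{equation}

\emph{Case $\theta=0$.} Here $a=s$ and $-\frac12D^2k''=1-4y^2/D\ge1-Cx^2/s^2$. The other two terms of $D^2h''$ are $O(D^{1/2})=O(s+|x|)$. Using $y'^3=y'(0)^3+O(|x|)$ and $|x|\le s+x^2/s^2$, we get from \eqref{key} and \eqref{y2}
\[
D^2B_0\ge c\,\ell^2s^2x^2+y'(0)^3-Cs-Cx^2/s^2 .
\]
By \eqref{range}, $s\le K^{-1}$ and $s^{-2}\le K^{-4}\ell^2s^2$. So, for $K$ large, $D^2B_0\ge c(1+\ell^2s^2x^2)$ on $J$. As $D\le C(s^2+x^2)$, the claims follow.

\emph{Case $\theta=1$.} By \eqref{h2}, $D^2|h''|\le C\max(1,a^2)$. By \eqref{y2}, $yP'+y'\ge c$ on $J$. Hence the first term on the right of \eqref{key} is at least
\[
c\,\ell^2a^2\min(1,a^2)\ge c\,\ell^2s^4\max(1,a^2)\ge cK^4\max(1,a^2).
\]
For $K$ large, half of that term absorbs the $h''$ term. Thus $D^2B_0\ge c$ on $J$, and $D^2B_0\ge c\,\ell^2a^2(x^2+a^2)$ on $I$. Since $a\ge s$ and $\ell^2s^4\ge1$, we conclude that on $I$
\[
B_0\ge\frac{c\,\ell^2a^2}{a^2+x^2}\ge\frac{c\,\ell^2s^2}{s^2+x^2}\ge c\,w_s .\qedhere
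\]
\end{proof}

From now on $K$ is fixed.

\begin{corollary}\label{stat}
For $s$ as in \eqref{range} and all $\epsilon\in\R$,
\[
\int_Iw_sv^2\,dx\le C\|g\|\,\|v'\|+C\ell\,\|g\|^2 .
\]
\end{corollary}

\begin{proof}
Off $I$, $|f|\le1/|y|\le C$. On $I$, $f^2/B_1\le y^2/(a^2y')\le Cs^{-2}\le C\ell$. On $J$, which contains the support of $h$, we have $h^2\le C/D^2\le CB_0$. So, if $N^2$ denotes the left side of \eqref{id}, the Cauchy--Schwarz inequality gives
\[
N^2\le C\|g\|\big(\|v'\|+\ell^{1/2}N\big).
\]
Hence $N^2\le C\|g\|\|v'\|+C\ell\|g\|^2$. Finally, $N^2\ge c\int_Iw_sv^2$ by \eqref{B1} and Proposition \ref{pos}.
\end{proof}

\head
\subsection*{4. Local decay}

The term $\ell\|g\|^2$ is the cost of the large values of $f$ near the top. It disappears when we return to the wave equation.

\begin{lemma}\label{time}
Let $w\ge0$ be a bounded function on $I$. Suppose that, for all $\epsilon$ and $v$ in \eqref{ode},
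\begin{equation}\label{hyp}
\int_Iwv^2\,dx\le C_1\|g\|\,\|v'\|+C_2\|g\|^2 .
\end{equation}
Then, whatever the value of $C_2$, every solution of \eqref{wave} satisfies
\[
\int_\R\int_Iw|u|^2\,dx\,dt\le CC_1E(u).
\]
\end{lemma}

\begin{proof}
By adding the estimates for the real and imaginary parts, \eqref{hyp} extends to complex $v$. By density we may take data in $H^2\times H^1$. Fix $\zeta\in C_0^\infty(-2,2)$, equal to $1$ on $[-1,1]$, and put
\[
u_T=\zeta(t/T)\,u,\qquad
G=-(\partial_t^2+H)u_T=-2T^{-1}\zeta'(t/T)\,\dot u-T^{-2}\zeta''(t/T)\,u .
\]
Write $E=E(u)$. We have $\|\dot u\|,\|\partial_xu\|\le E^{1/2}$, and so $\|u(t)\|\le\|u(0)\|+|t|E^{1/2}$. With $\|\cdot\|_2$ the norm of $L^2(\R^2)$, it follows that
\[
\|G\|_2\le CT^{-1/2}\big(E^{1/2}+T^{-1}\|u(0)\|\big),\qquad
\|\partial_xu_T\|_2\le CT^{1/2}E^{1/2}.
\]
The Fourier transforms in time, $v=\widehat{u_T}(\tau,\cdot)$ and $g=\widehat G(\tau,\cdot)$, satisfy \eqref{ode}. Integrate \eqref{hyp} over $\tau$. By Cauchy--Schwarz and Plancherel,
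\[
\int_{-T}^T\int_Iw|u|^2\,dx\,dt\le C_1\|G\|_2\|\partial_xu_T\|_2+C_2\|G\|_2^2 .
\]
Now let $T\to\infty$.
\end{proof}

Corollary \ref{stat} and Lemma \ref{time} together give:

\begin{proposition}[No loss at a single scale]\label{shell}
Uniformly for $K\ell^{-1/2}\le s\le K^{-1}$,
\begin{equation}\label{one}
\int_\R\int_I\frac{1+\ell^2s^2x^2}{(s^2+x^2)^2}\,|u|^2\,dx\,dt\le CE(u).
\end{equation}
\end{proposition}

\head
\subsection*{5. Applications: Schwarzschild manifolds}

Let $x=r+2M\ln(r-2M)$ and $z=2M/r$, so that $x\mapsto z$ is a diffeomorphism of $\R$ onto $(0,1)$. Put
\[
U_\eta=(2M)^{-2}z^2(1-z)(1+\eta z),\qquad 0\le\eta\le1 .
\]
As a function of $z$, $\ln U_\eta$ has strictly negative second derivative and tends to $-\infty$ at both ends. So $U_\eta$ has exactly one critical point, a nondegenerate maximum, and this point depends smoothly on $\eta$. After a bounded translation in $x$, $U_\eta$ satisfies Assumption R.

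The case $\eta=0$ is the Schwarzschild potential $V=r^{-2}(1-2M/r)$. The full potential on the $\ell$-th spherical harmonic is
\begin{equation}\label{RW}
\Big(1-\frac{2M}r\Big)\Big(\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big)=L^2U_\eta,
\qquad L^2=\ell(\ell+1),\quad\eta=L^{-2}.
\end{equation}
All constants in this note depend on $V$ only through a positive lower bound for $-V'/x$ on $J$, and bounds for finitely many derivatives of $V$ on $J$. These bounds are uniform for $\eta\in[0,1]$. Hence our estimates, used with $L$ in place of $\ell$, apply to \eqref{RW} as well.

\medskip
\noindent{\bf Example.} The extreme Reissner--Nordstr\"om potential is $V=M^{-2}z^2(1-z)^2$, with $z=M/r$. It satisfies Assumption R by the same argument.

\medskip
\noindent{\bf Remark.} The condition $V''(0)<0$ cannot be omitted, even for analytic $V$; compare \cite{CW,BCMP}. Take $V=(1+x^4)^{-1}$ and data $(v,0)$, where $v=b(\ell^{1/3}x)$ and $0\ne b\in C_0^\infty$. Then $\|(H-\ell^2)v\|\le C\ell^{2/3}\|v\|$, and the spectral theorem gives $\|u(t)-\cos(\ell t)v\|\le C|t|\ell^{-1/3}\|v\|$. For large $\ell$, the left side of \eqref{main} is therefore at least $c\,\ell^{1/3}E(u)$.

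\head
\subsection*{6a. High angular momentum bounds}

It remains to add up the scales.

\begin{theorem}\label{high}
The estimate \eqref{main} holds for all $\ell\ge K^4$.
\end{theorem}

\begin{proof}
Let $s_j=2^jK\ell^{-1/2}$ for $0\le j\le n$, where $n$ is the largest integer with $s_n\le K^{-1}$. Then $n+1\le C\ln\ell$.

Let $x\in I$. If $|x|\le s_0$, then $w_{s_0}(x)\ge(2s_0^2)^{-2}=\ell^2/(4K^4)$. Otherwise, take the largest $j\le n$ with $s_j\le|x|$. Then $w_{s_j}(x)\ge\ell^2s_j^2/(4x^2)$, where $|x|/s_j\le2$ if $j<n$, and $|x|/s_j\le2Kr_0$ if $j=n$. Thus
\[
\sum_{j=0}^nw_{s_j}\ge c\,\ell^2\qquad\text{on }I .
\]
Summing \eqref{one} over $s=s_0,\dots,s_n$ gives \eqref{main}.
\end{proof}

This proves the theorem of \cite{Sof}.

\subsection*{6b. Bounded angular momentum}

The following complement extends \eqref{main} to the remaining range $2\le\ell\le K^4$. It uses the classical pointwise energy $v'^2+Qv^2$; see \cite{DS} and the references there.

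\begin{proposition}
For all $\ell\ge2$, we have $\int_\R\int_I|u|^2\,dx\,dt\le CE(u)$.
\end{proposition}

\begin{proof}
Let $v,g$ be as in \eqref{ode}, and put $m=2\|g\|\|v'\|$. We first show that $v'^2\le2m$ on $\R$. We have
\[
(v'^2+Qv^2)'=Q'v^2+2gv',\qquad xQ'\ge0 .
\]
Integrating from $x$ to infinity, away from the origin, gives $v'^2+Qv^2\le m$. So $v'^2\le m$ at every point where $Q\ge0$ or $v'=0$. At any other point $x_0$ we may assume, after changing the signs of $x$ and $v$ if necessary, that $v(x_0)\ge0$ and $v'(x_0)>0$. Since $v\to0$ at infinity, there is a first $x_1>x_0$ where $Q$ or $v'$ vanishes. On $[x_0,x_1]$ we have $(v'^2)'=2gv'-2Qvv'\ge2gv'$. Hence $v'(x_0)^2\le v'(x_1)^2+m\le2m$.

Since $P$ is strictly increasing on $[0,r_0]$, we have $|Q|\ge c$ on at least one of the intervals $[0,r_0/3]$ and $[2r_0/3,r_0]$. Integrating $Qv=g-v''$ over that interval, we find a point of it where $|v|\le C(\|g\|+m^{1/2})$. By the bound on $v'$, such an inequality then holds on all of $I$. This gives \eqref{hyp} with $w=1$, and Lemma \ref{time} applies.
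\end{proof}

\end{document}
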